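\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cactus}{Cactus}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SV}{\bar{S}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Polynomials with given length]{On polynomials with given length and the cactus rank of cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

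\begin{abstract}
We bound the dimension of the family of polynomials whose apolar algebra has a given length. From this we obtain the exact dimension of the cactus varieties of the third Veronese embedding. In particular, a general cubic form in $n+1\geq 9$ variables has cactus rank $2n+2$.
\end{abstract}

\maketitle

\section*{Introduction}

Every Artinian local Gorenstein algebra is the apolar algebra of a polynomial, so a count of such algebras is a count of polynomials. In this paper we bound the number of parameters of the polynomials whose apolar algebra has length $r$, for all Hilbert functions at once. We work over an algebraically closed field $K$ of characteristic different from $2$ and $3$.

Our purpose is to find the dimension of the following varieties, introduced in \cite{BB}.

\begin{definition}
Let $V_{d,n}$ be the $d$-th Veronese embedding of $\PP^n$ in the space of forms of degree $d$ in $n+1$ variables. The \emph{cactus rank} of a form $F$ is the least length of a finite subscheme of $V_{d,n}$ with $[F]$ in its span. The \emph{local cactus rank} is defined in the same way, with subschemes supported at one point. The \emph{cactus variety} $\Cactus_r(V_{d,n})$ is the closure of the set of forms of cactus rank at most $r$.
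\end{definition}

The cactus variety contains the secant variety $\sigma_r(V_{d,n})$, and it may be reducible. For $m\leq n+1$, let $W_{2m}$ be the closure of the set of cubics that can be written, in suitable coordinates, as
\[
C(x_0,\ldots,x_{m-1})+x_0(x_0l_0+\cdots+x_{m-1}l_{m-1}),
\]
where $C$ is a cubic form and the $l_i$ are linear forms in $x_0,\ldots,x_n$. We prove the following.

\begin{theorem}\label{main}
Let $18\leq r\leq 2n+1$. Then
\[
\dim\Cactus_r(V_{3,n})=
\begin{cases}
(rn+r-1)+\frac{r(r-2)(r-16)}{48}-1&\text{if $r$ is even},\\[2pt]
(rn+r-1)+\frac{(r-1)(r-3)(r-17)}{48}-1&\text{if $r$ is odd}.
\end{cases}
\]
Exactly one irreducible component has this dimension. It is $W_r$ if $r$ is even, and the join of $W_{r-1}$ and $V_{3,n}$ if $r$ is odd.
\end{theorem}

Bernardi, Jelisiejew, Macias Marques and Ranestad \cite{BJMR} introduced the varieties $W_{2m}$. Their main theorem is the inequality $\geq$ for even $r$, together with a lower bound that is smaller by one for odd $r$. (Their statement includes $r=2n+2$. This value has to be left out, since the formula then exceeds the dimension of the ambient space.) The substance of Theorem~\ref{main} is the upper bound.

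The other values of $r$ are accounted for as well. Bernardi and Ranestad \cite{BR} showed that $\Cactus_{2n+2}(V_{3,n})$ is the whole space. For $r\leq 13$ the cactus and secant varieties coincide by \cite{CJN}, and the case $r=14$ is studied in \cite{CJN} and \cite{GMR}. We show that in characteristic zero the two varieties have the same dimension for all $r\leq17$ (Corollary~\ref{small}). So in characteristic zero $\dim\Cactus_r(V_{3,n})$ is determined for all $n$ and $r$. In particular the bound of \cite{BR} is sharp.

\begin{theorem}[Corollary~\ref{generic}]\label{genericintro}
For $n\geq 8$, a general cubic form in $n+1$ variables has cactus rank exactly $2n+2$.
\end{theorem}

These statements were anticipated. A 2011 preprint version of \cite{BR} claims the case $n=8$ of Theorem~\ref{genericintro}. A computation of the dimensions, with a description of the general member, was announced at an earlier stage of the work \cite{BJMR}, see \cite{B}. The final version of \cite{BJMR}, however, describes both the dimension and the generic cactus rank as open problems, and we know of no proof in the literature.

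The difficulty pointed out in \cite{BJMR} is that every Hilbert function contributes a family of unknown dimension. We do not parameterize these families. We bound their tangent spaces, and the resulting estimate depends only on the length and the embedding dimension. It also gives the dimension of the Gorenstein locus of the Hilbert scheme of $r$ points in $\Aff^n$ when $n\geq\lfloor r/2\rfloor-1$ (Corollary~\ref{hilbert}). For comparison, the recent upper bound of \cite[Theorem E]{P} for the punctual Gorenstein locus has leading term $nr^2/4$, where ours has $rn+r^3/48$.

\medskip

In Section~\ref{prelim} we attach to a polynomial a sequence of spaces of forms $U_d$, built from the two filtrations that underlie Iarrobino's symmetric decomposition \cite{I}. Their codimensions add up to the length. In Section~\ref{squares} we bound the total codimension of the squares of such spaces. The reduction to strongly stable spaces used there is that of \cite{BC} and \cite{V}, who treat a single space; we follow it by a count of interlacing partitions. In Section~\ref{length} we show that these squares are orthogonal to the tangent spaces of our families, adapting the argument for graded algebras in \cite[Chapter 3]{IK}. This gives our bound for polynomials with given length, Theorem~\ref{local}. In Section~\ref{apolar} we pass from polynomials to forms, and in Section~\ref{cactus} we prove Theorem~\ref{main} and its corollaries.

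\subsection{Notations}
Let $T=K[y_1,\ldots,y_n]$ and $M=(y_1,\ldots,y_n)$, and let $S$ be the divided power ring in $x_1,\ldots,x_n$. We write $\ip{\ }{\ }\colon T\times S\to K$ for the pairing in which the monomials $y^\alpha$ and $x^{[\alpha]}$ are dual bases. It identifies $S$ with the space of functionals on $T$ that vanish on a power of $M$. The divided power ring in $x_0,\ldots,x_n$ is $\SV$, so that $V_{d,n}\subset\PP(\SV_d)$. In degrees at most three, $\SV$ agrees with the ordinary polynomial ring.

We put
\[
c(k)=\frac{k(k-1)(k-5)}{6},\qquad \gamma(m)=\frac{m(m-1)(m-8)}{6},
\]
and define $\beta(r)$ and $\delta(r)=\beta(r)-r+1$ by the following table, in which $m\geq9$:
\[
\begin{array}{c|cccc}
 & r=1 & 2\leq r\leq 17 & r=2m & r=2m+1\\ \hline
\beta(r) & 0 & r-2 & c(m-1) & c(m-1)\\
\delta(r) & 0 & -1 & \gamma(m)-1 & \gamma(m)-2
\end{array}
\]
The function $\beta$ is nondecreasing, and $\beta(r-1)<\beta(r)$ for even $r\geq18$. The dimension in Theorem~\ref{main} equals $r(n+1)+\gamma(\lfloor r/2\rfloor)-2$.

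\section{Preliminaries}\label{prelim}

\subsection{Macaulay correspondence}
We recall some standard facts, see \cite{IK}. A polynomial $f\in S$ defines a symmetric bilinear form $(\phi,\psi)\mapsto\ip{\phi\psi}{f}$ on $T$. Its kernel is an ideal $f^\perp$, and $T_f=T/f^\perp$ is the \emph{apolar algebra} of $f$. We call $\dim_KT_f$, which is the rank of the form, the \emph{length} of $f$.

Let $f$ have length $r\geq1$. Then $T_f$ is a local Gorenstein algebra. We write $\mm$ for its maximal ideal and $\lambda\colon T_f\to K$ for the functional induced by $f$. The form $\lambda(ab)$ on $T_f$ is nondegenerate, and the orthogonal of an ideal is its annihilator. In particular the socle $(0:\mm)$ has dimension one. The \emph{Hilbert function} of $f$ is $i\mapsto\dim\mm^i/\mm^{i+1}$, and its value at $1$ is the \emph{embedding dimension}. Since $\mm^r=0$, we have $\deg f\leq r-1$.

\begin{notation}
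We denote by $\Pol_r(n)\subset S_{\leq r-1}$ the locally closed set of polynomials of length $r$.
\end{notation}

\subsection{The ranks of a polynomial}
For $i,j\geq0$, let $\rho_{i,j}=\rho_{j,i}$ be the rank of the form $\ip{\phi\psi}{f}$ on $M^i\times M^j$. Its left kernel is
\[
I_{i,j}=\{\phi\in M^i\mid \ip{\phi\psi}{f}=0\text{ for all }\psi\in M^j\},
\]
and its right kernel is $I_{j,i}$. We have
\[
\rho_{i,j}=\dim M^i/I_{i,j}=\dim\mm^i-\dim\big(\mm^i\cap(0:\mm^j)\big).
\]
So the array $\rho=(\rho_{i,j})$ depends only on the algebra $T_f$, and it determines the Hilbert function. If $f$ has length $r$ and embedding dimension $e$, then $\dim\mm^2=r-e-1$ and $\dim(0:\mm^2)=e+1$. Hence
\begin{equation}\label{rho22}
(0:\mm^2)\subseteq\mm^2\quad\text{if and only if}\quad\rho_{2,2}=r-2e-2.
\end{equation}
Fixing $\rho$ divides $\Pol_r(n)$ into finitely many locally closed sets $X_\rho(n)$, which we take with their reduced structure.

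\begin{definition}
Let $d\geq0$ and $j=\lfloor d/2\rfloor$. We let $U_d\subseteq T_j$ be the image of $I_{j,d-j}$ in $M^j/M^{j+1}=T_j$. We write $(U_d^2)_d\subseteq T_d$ for the span of the products in $T_{d-2j}\cdot U_d\cdot U_d$.
\end{definition}

Codimensions of spaces of forms are always taken in the space of all forms of the same degree.

\begin{lemma}\label{telescope}
We have $\sum_{d\geq4}\codim U_d=\rho_{2,2}$, and $T_{\lfloor d/2\rfloor-2}\cdot U_4\subseteq U_d$ for all $d\geq4$.
\end{lemma}

\begin{proof}
Let $j=\lfloor d/2\rfloor$. Since $I_{j,d-j}\cap M^{j+1}=I_{j+1,d-j}$, the codimension of $U_d$ is $\rho_{j,d-j}-\rho_{j+1,d-j}$. Thus
\[
\codim U_{2j}=\rho_{j,j}-\rho_{j,j+1},\qquad \codim U_{2j+1}=\rho_{j,j+1}-\rho_{j+1,j+1},
\]
and the sum telescopes. The second claim follows from $M^{j-2}I_{2,2}\subseteq I_{j,d-j}$, which holds because $d-j\geq2$.
\end{proof}

\section{Squares of spaces of forms}\label{squares}

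In this section $T$ has $e\geq1$ variables. We bound $\sum_{d\geq4}\codim(U_d^2)_d$ using only the two properties in Lemma~\ref{telescope}.

\subsection{Interlacing partitions}
A \emph{partition with $j$ parts} is a sequence of integers $b=(b_1\geq\cdots\geq b_j\geq0)$. A set $B$ of such partitions is a \emph{lower set} if, along with $b$, it contains every partition $b'$ with $b'_k\leq b_k$ for all $k$. We say that $\mu$ \emph{interlaces} $b$ if
\[
b_1\geq\mu_1\geq b_2\geq\mu_2\geq\cdots\geq b_j\geq\mu_j\geq0,
\]
and we let $\pi(b)$ be the number of partitions that interlace $b$.

\begin{lemma}\label{interlace}
Let $B$ be a finite lower set, listed in order of nondecreasing first part. Suppose that the partitions with first part $a$ occupy the positions $p+1,\ldots,p'$. Then
\[
\sum_{b\in B,\ b_1=a}\pi(b)\leq\sum_{i=p+1}^{p'}\frac{i+a+1}{2}.
\]
\end{lemma}

\begin{proof}
The left side counts the pairs $(b,\mu)$ such that $b\in B$, $b_1=a$ and $\mu$ interlaces $b$. Let $q_0$, $q_1$ and $q_2$ be the numbers of pairs in which $b$ and $\mu$ differ in no entry, in one entry, and in at least two entries. Then $q_0=p'-p$. With $b_{j+1}=0$ we have $\sum_k(b_k-b_{k+1})=a$, so $q_1=a(p'-p)$.

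Given $(b,\mu)$, exchange $b_k$ and $\mu_k$ for all $k$ in some set of indices, and call the result $(b',b'')$. Both $b'$ and $b''$ are partitions, because $\mu_k\geq b_{k+1}$. Both lie in $B$, and $\max(b'_1,b''_1)=a$. There are $p'^2-p^2$ ordered pairs with these properties. We recover $b$ and $\mu$ as the entrywise maximum and minimum of $b'$ and $b''$. A pair $(b,\mu)$ differing in $\kappa$ entries gives $2^\kappa$ pairs $(b',b'')$, so $q_0+2q_1+4q_2\leq p'^2-p^2$. Therefore
\[
4(q_0+q_1+q_2)\leq p'^2-p^2+(3+2a)(p'-p)=\sum_{i=p+1}^{p'}(2i+2a+2).\qedhere
\]
\end{proof}

\subsection{The codimension of the squares}

\begin{notation}
For $s\geq1$, let $\varepsilon_e(s)$ be the largest of the following numbers:
\begin{enumerate}
\item $a(e-1-a)$, for the integers $0\leq a\leq s-1$;
\item $\frac{(e-2)s}{2}-e$, included only when $s\geq6$.
\end{enumerate}
Thus $\varepsilon_e(1)=0$, and $\varepsilon_e(s)\geq0$ for all $s$.
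\end{notation}

\begin{proposition}\label{squarebound}
For each $d\geq4$ let $U_d\subseteq T_{\lfloor d/2\rfloor}$ be a subspace containing $T_{\lfloor d/2\rfloor-2}\cdot U_4$. Assume that $t=\sum_{d\geq4}\codim U_d$ is finite. Then
\[
\sum_{d\geq4}\codim(U_d^2)_d\leq et+\sum_{s=1}^t\varepsilon_e(s).
\]
\end{proposition}

\begin{proof}
\emph{Reduction to lower sets.}
Fix a monomial order with $y_e>\cdots>y_1$. Passing to initial spaces preserves dimensions and inclusions, and $\operatorname{in}(U)\cdot\operatorname{in}(U')\subseteq\operatorname{in}(U\cdot U')$. So if we replace every $U_d$ by $\operatorname{in}(U_d)$, the hypotheses still hold and the left side does not decrease. For spaces spanned by monomials the statement does not depend on the field, so we may now assume that $K=\mathbb{C}$.

Apply one general linear change of coordinates to all the $U_d$, of which only finitely many are proper subspaces, and take initial spaces again. In characteristic zero, generic initial ideals are strongly stable \cite[Section 15.9]{E}. So we may assume that each $U_d$ is spanned by monomials, and that a monomial of $U_d$ stays in $U_d$ when a factor $y_k$ is replaced by $y_{k'}$ with $k'>k$.

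Let $j=\lfloor d/2\rfloor$. We identify the monomial $y_{b_1+1}\cdots y_{b_j+1}$ with the partition $b$, where $b_1\leq e-1$. The monomials of degree $j$ outside $U_d$ then form a lower set $B_d$, and $\sum_d|B_d|=t$. We claim that
\begin{equation}\label{B4}
|B_4|\geq b_1+1\qquad\text{for all }b\in B_d.
\end{equation}
Indeed, $y_1^{j-1}y_{b_1+1}\notin U_d$, so $y_1y_{b_1+1}\notin U_4$ by hypothesis. Hence $B_4$ contains $(0,0),(1,0),\ldots,(b_1,0)$.

\smallskip
\emph{Monomials outside the square.}
Let $u=(u_1\geq\cdots\geq u_d)$ be a monomial outside $(U_d^2)_d$, and put $b=(u_2,u_4,\ldots,u_{2j})$. If $b$ were in $U_d$, then so would be $(u_1,u_3,\ldots,u_{2j-1})$, and $u$ would lie in $(U_d^2)_d$. So $b\in B_d$. The monomial $u$ is determined by $b$, by $u_1\in\{b_1,\ldots,e-1\}$, and by the partition $(u_3,u_5,\ldots,u_{2j+1})$, which interlaces $b$. Here $u_{2j+1}=0$ if $d=2j$.

Thus a given $b\in B_d$ with $b_1=a$ comes from at most $(e-a)\pi(b)$ monomials $u$. If $a\leq1$, then $\pi(b)=a+1$. If $d=4$, then only the interlacing partitions $(u_3,0)$ occur, and there are at most $a+1$ of them.

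List each $B_d$ in order of nondecreasing first part. Give the element in position $i$, with first part $a$, the weight
\[
w=\begin{cases}
(e-a)(a+1)&\text{if $d=4$ or $a\leq1$},\\
(e-a)(i+a+1)/2&\text{if $d\geq5$ and $a\geq2$}.
\end{cases}
\]
By the previous paragraph, and by Lemma~\ref{interlace} applied to each $a\geq2$ when $d\geq5$, the codimension of $(U_d^2)_d$ is at most the total weight of $B_d$.

\smallskip
\emph{Comparison with $\varepsilon_e$.}
Concatenate the lists $B_4,B_5,\ldots$ into one list of length $t$. Consider the element in position $s$ of this list. Suppose that it has first part $a$ and position $i$ in $B_d$. It suffices to show that its weight is at most $e+\varepsilon_e(s)$.

The partitions $(a',0,\ldots,0)$ with $a'<a$ come before it in $B_d$, so $s\geq i\geq a+1$. If $d=4$ or $a\leq1$, then $w=e+a(e-1-a)\leq e+\varepsilon_e(s)$. Otherwise \eqref{B4} gives
\[
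s\geq|B_4|+i\geq i+a+1\geq 2a+2\geq6,
\]
and so $w\leq(e-2)s/2\leq e+\varepsilon_e(s)$.
\end{proof}

\subsection{A numerical estimate}
For $e\geq1$ and $t\geq0$ put
\[
\Phi(e,t)=c(e)+\sum_{s=1}^t\varepsilon_e(s).
\]

\begin{lemma}\label{numerical}
Let $r=2e+2+t$. Then $\Phi(e,t)\leq\beta(r)$. The inequality is strict if $r\geq18$ and $t\geq2$.
\end{lemma}

\begin{proof}
For $e\leq2$ all $\varepsilon_e(s)$ vanish. Then $\Phi(e,t)=c(e)\leq0<\beta(r)$, so we assume $e\geq3$. For $r\leq19$ the values of $\Phi(e,r-2e-2)$ are as follows, and they satisfy the claim.
\[
\begin{array}{c|cccccccccccc}
r&8&9&10&11&12&13&14&15&16&17&18&19\\ \hline
e=3&-2&-2&-1&0&1&2&3&4&5&6.5&8.5&11\\
e=4&&&-2&-2&0&2&4&6&8&11&15&20\\
e=5&&&&&0&0&3&7&11&15&19&24.5\\
e=6&&&&&&&5&5&9&15&21&27\\
e=7&&&&&&&&&14&14&19&27\\
e=8&&&&&&&&&&&28&28\\ \hline
\beta(r)&6&7&8&9&10&11&12&13&14&15&28&28
\end{array}
\]

For $r\geq18$ put $\tau=\lfloor t/2\rfloor$ and $k=e+\tau\geq8$, so that $\beta(r)=c(k)$. Since $\Phi$ is nondecreasing in $t$, it is enough to show that $\Phi(e,2\tau+1)\leq c(k)$, with strict inequality if $\tau\geq1$. We use induction on $k$. The case $k=8$ is the last column of the table, and for $\tau=0$ we have equality. So let $k\geq9$ and $\tau\geq1$. By induction $\Phi(e,2\tau-1)\leq c(k-1)$, and it remains to check that
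\[
\varepsilon_e(2\tau)+\varepsilon_e(2\tau+1)<c(k)-c(k-1)=\frac{(k-1)(k-4)}{2}.
\]
If $\tau=1$, the left side is $(e-2)+2(e-3)=3k-11$. The inequality then reads $k^2-11k+26>0$, which is true. If $\tau\geq2$, then $e\leq k-2$, so
\[
a(e-1-a)\leq\frac{(e-1)^2}{4}\leq\frac{(k-3)^2}{4}<\frac{(k-1)(k-4)}{4}.
\]
Moreover, for $s\leq2\tau+1$,
\[
\frac{(e-2)s}{2}-e\leq(e-2)\Big(\tau-\frac12\Big)-2\leq\frac14\Big(k-\frac52\Big)^2-2<\frac{(k-1)(k-4)}{4}.
\]
So each of the two terms on the left side is less than half of the right side.
\end{proof}

\section{Polynomials with given length}\label{length}

We now estimate the dimension of the sets $X_\rho(n)$ that make up $\Pol_r(n)$.

\subsection{Tangent spaces}

\begin{proposition}\label{tangent}
Let $f\in X_\rho(n)$, and let $U_d$ be the spaces of forms attached to $f$. The Zariski tangent space of $X_\rho(n)$ at $f$ has dimension at most $\sum_{d\geq0}\codim(U_d^2)_d$.
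\end{proposition}

\begin{proof}
The tangent space is a subspace of $S_{\leq r-1}$, and we filter it by degree. It suffices to show that if a tangent vector $g$ has degree $d$, then its leading form $g_d$ is orthogonal to $(U_d^2)_d$.

Put $j=\lfloor d/2\rfloor$ and $j'=d-j$. The bilinear form $\ip{\phi\psi}{h}$ on $M^j\times M^{j'}$ depends linearly on $h\in S_{\leq r-1}$. Working modulo $M^r$, we may regard it as a finite matrix, and this matrix has constant rank on $X_\rho(n)$. A tangent vector to the variety of matrices of a fixed rank, at a given matrix, vanishes on the product of the left and right kernels of that matrix. Hence
\[
\ip{\phi\psi}{g}=0\qquad\text{for all }\phi\in I_{j,j'},\ \psi\in I_{j',j}.
\]
Let $\phi,\phi'\in I_{j,j'}$ and $\theta\in T_{j'-j}$. Then $\theta\phi'\in I_{j',j}$, so $\ip{\theta\phi\phi'}{g}=0$. The product $\theta\phi\phi'$ lies in $M^d$, and its part of degree $d$ is $\theta\phi_j\phi'_j$, where $\phi_j$ and $\phi'_j$ are the parts of degree $j$. Since $g$ has degree $d$, we get $\ip{\theta\phi_j\phi'_j}{g_d}=0$. These products span $(U_d^2)_d$.
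\end{proof}

\begin{example}
Let $f=x_1^{[r-1]}$. For $d\leq r-1$ the space $U_d$ is spanned by all monomials of degree $j$ except $y_1^j$, and for $d\geq r$ it is $T_j$. So $\codim(U_d^2)_d$ equals $1$ for $d=0$ and $n$ for $1\leq d\leq r-1$. The bound is $(r-1)n+1$, which is the number of parameters of the polynomials with apolar algebra $K[y]/(y^r)$.
\end{example}

\subsection{Two reductions}
Before applying Proposition~\ref{tangent} we remove two sources of loss. The first is the presence of more variables than the embedding dimension.

\begin{lemma}\label{variables}
Suppose that $X_\rho(n)$ is nonempty and that its elements have length $r$ and embedding dimension $e$. Then
\[
\dim X_\rho(n)=\dim X_\rho(e)+(n-e)(r-1).
\]
\end{lemma}

\begin{proof}
For each $f\in X_\rho(n)$, some $e$ of the variables generate $T_f$. By symmetry it suffices to consider the open subset $X'$ where $y_1,\ldots,y_e$ do. For $f\in X'$ let $g$ be the restriction of the functional $f$ to $K[y_1,\ldots,y_e]$. Then $g$ and $f$ have the same apolar algebra, so $f\mapsto g$ is a morphism $X'\to X_\rho(e)$.

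Fix $g\in X_\rho(e)$, with maximal ideal $\mm$ and functional $\lambda$. The fibre over $g$ consists of the polynomials $f$ given by
\[
\ip{\phi}{f}=\lambda\big(\phi(y_1,\ldots,y_e,a_{e+1},\ldots,a_n)\big),\qquad a_{e+1},\ldots,a_n\in\mm.
\]
Such an $f$ determines each $a_i$, since $\lambda(a_i\psi)=\ip{y_i\psi}{f}$ for all $\psi\in K[y_1,\ldots,y_e]$. So every fibre is the image of $\mm^{\oplus(n-e)}$ under an injective morphism, and has dimension $(n-e)(r-1)$.
\end{proof}

The second is the last summand of the symmetric decomposition. It is well known that this summand splits off as a sum of squares, see \cite{I} and \cite{CJN}. We need a version that involves no change of coordinates.

\begin{lemma}\label{split}
Let $f$ have length $r\geq3$, and suppose that $(0:\mm^2)\not\subseteq\mm^2$. Then $f=f'+l^{[2]}$, where $l\in S_1$ and $f'$ has length at most $r-1$.
\end{lemma}

\begin{proof}
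The orthogonal of $(0:\mm^2)$ is $\mm^2$, so the form $\lambda(ab)$ does not vanish identically on $(0:\mm^2)$. Choose $z\in(0:\mm^2)$ with $\lambda(z^2)=1$. Since $r\geq3$ we have $\mm^2\neq0$, so $z\in\mm$. Then $z\mm$ lies in the socle, the socle is spanned by $z^2$, and $z^3=0$. Replacing $z$ by $z-\lambda(z)z^2$, we may assume that $\lambda(z)=0$.

Put $v_i=\lambda(y_iz)$ and $a_i=y_i-v_iz\in\mm$. Then $a_iz$ lies in the socle and $\lambda(a_iz)=0$, so $a_iz=0$. Define $f'\in S$ by $\ip{\phi}{f'}=\lambda(\phi(a_1,\ldots,a_n))$. The apolar algebra of $f'$ is a quotient of the subalgebra generated by the $a_i$. This subalgebra lies in $K+(0:z)$, which does not contain $z$. So $f'$ has length at most $r-1$.

For $|\alpha|\geq1$ we have $y^\alpha=a^\alpha+v^\alpha z^{|\alpha|}$ in $T_f$. Applying $\lambda$ gives
\[
f-f'=\sum_{|\alpha|=2}v^\alpha x^{[\alpha]}=(v_1x_1+\cdots+v_nx_n)^{[2]}.\qedhere
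\]
\end{proof}

\subsection{The dimension bound}

\begin{theorem}\label{local}
For all $r,n\geq1$,
\[
\dim\Pol_r(n)\leq(r-1)n+1+\beta(r).
\]
If $r=2m\geq18$, then the inequality is strict for the subset of polynomials whose Hilbert function is not $(1,m-1,m-1,1)$.
\end{theorem}

\begin{proof}
We use induction on $r$. The sets $\Pol_1(n)$ and $\Pol_2(n)$ consist of the nonzero constants and of the polynomials of degree one, and have dimensions $1$ and $n+1$. Let $r\geq3$, and consider a nonempty $X_\rho(n)\subseteq\Pol_r(n)$, with embedding dimension $e$. By \eqref{rho22}, the inclusion $(0:\mm^2)\subseteq\mm^2$ holds for all of its elements or for none.

If it holds for none, then Lemma~\ref{split} and the induction hypothesis give
\[
\dim X_\rho(n)\leq\big((r-2)n+1+\beta(r-1)\big)+n.
\]
This is at most $(r-1)n+1+\beta(r)$, and it is smaller if $r\geq18$ is even.

Otherwise $t=\rho_{2,2}$ equals $r-2e-2$. Apply Proposition~\ref{tangent} to $X_\rho(e)$. The terms with $d\leq3$ add up to at most $\binom{e+3}{3}=(2e+1)e+1+c(e)$. The remaining terms are bounded by Lemma~\ref{telescope} and Proposition~\ref{squarebound}. We obtain
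\[
\dim X_\rho(e)\leq(2e+1)e+1+et+\Phi(e,t)=(r-1)e+1+\Phi(e,t).
\]
By Lemmas~\ref{variables} and~\ref{numerical},
\[
\dim X_\rho(n)\leq(r-1)n+1+\Phi(e,t)\leq(r-1)n+1+\beta(r).
\]
If $r=2m\geq18$, then $t$ is even, and the last inequality is strict unless $t=0$. In that case $e=m-1$ and $\mm^2=(0:\mm^2)$ has dimension $e+1$. Then $\mm^4=0$, and $\mm^3\neq0$ because $\mm^2$ is larger than the socle. So $\mm^3$ is the socle, and the Hilbert function is $(1,e,e,1)$.
\end{proof}

\section{Apolarity and local schemes}\label{apolar}

Setting $y_0=1$ identifies $\Aff^n=\Spec T$ with an open subset of $\PP^n$, and $\SV_d$ with the dual of $T_{\leq d}$. Let $Z\subset\Aff^n$ be a finite scheme with ideal $I\subset T$. A form $F\in\SV_d$ lies in the span of $Z\subset V_{d,n}$ if and only if it vanishes on $I\cap T_{\leq d}$. Equivalently, $F$ is the restriction to $T_{\leq d}$ of a functional on $T/I$.

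\begin{definition}
For $p\in\Aff^n$ and $f\in S$, let $F_d(p,f)\in\SV_d$ be the functional $\phi\mapsto\ip{\phi(y+p)}{f}$ on $T_{\leq d}$. Let $L_r\subseteq\PP(\SV_d)$ be the closure of the set of classes of the nonzero forms $F_d(p,f)$ with $p\in\Aff^n$ and $f\in\Pol_r(n)$.
\end{definition}

The form $F_d(p,f)$ lies in the span of the translate of $\Spec T_f$ by $p$. We have $L_1=V_{d,n}$. The map $F_d$ is a morphism on $\Aff^n\times\Pol_r(n)$ and its image is stable under scaling, so Theorem~\ref{local} gives
\begin{equation}\label{Lr}
\dim L_r+1\leq n+\dim\Pol_r(n)\leq r(n+1)+\delta(r).
\end{equation}

\begin{lemma}\label{joins}
The variety $\Cactus_r(V_{d,n})$ is the union of the joins of $L_{r_1},\ldots,L_{r_k}$, taken over all decompositions $r=r_1+\cdots+r_k$ into positive integers. Every form of local cactus rank at most $r$ lies in $L_1\cup\cdots\cup L_r$.
\end{lemma}

\begin{proof}
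The joins are contained in the cactus variety by the remark above. Conversely, let $F$ lie in the span of a scheme $Z$ of length at most $r$. For $g$ in a dense open subset of $\mathrm{GL}_{n+1}$ we have $gZ\subset\Aff^n$, and $F$ lies in the closure of the set of these forms $gF$. The sets in the statement are closed, so we may assume that $Z\subset\Aff^n$.

Let $Z$ have connected components $Z_i$, supported at points $p_i$. A functional on the coordinate ring of $Z$ is a sum of functionals on the coordinate rings of the $Z_i$. So $F=\sum_iF_d(p_i,f_i)$, where the length of $f_i$ is at most that of $Z_i$. After discarding zero terms we get the second claim, and also the first with $\sum r_i\leq r$. Adding parts equal to $1$ only enlarges the join.
\end{proof}

\subsection{The varieties $W_{2m}$}
In this subsection $d=3$ and $m\leq n+1$. Let $E\subseteq\SV_3$ be spanned by the cubic monomials in $x_0,\ldots,x_{m-1}$ and the monomials $x_0x_ix_k$ with $i<m\leq k$. Then
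\[
\dim E=\binom{m+2}{3}+m(n+1-m),
\]
and $W_{2m}$ is the closure of $\mathrm{GL}_{n+1}\cdot\PP(E)$. In particular $W_{2m}$ is irreducible. We write $W_{2m}^+$ for its join with $V_{3,n}$. The statements below about $W_{2m}$ itself are contained in \cite{BR} and \cite{BJMR}. We include short proofs, which also cover the join.

\begin{lemma}\label{Wlocal}
Every nonzero form in $E$ has local cactus rank at most $2m$. If $f$ has Hilbert function $(1,m-1,m-1,1)$, then $[F_3(p,f)]\in W_{2m}$ for all $p$.
\end{lemma}

\begin{proof}
The ideal $J=M^2+(y_m,\ldots,y_n)$ has colength $m$. The monomials outside $J^2$ are those of degree at most three in $y_1,\ldots,y_{m-1}$, and the products of one of $y_m,\ldots,y_n$ with one of $1,y_1,\ldots,y_{m-1}$. So $E$ is the set of forms $F_3(0,f)$ with $f$ orthogonal to $J^2$. For such an $f$ the bilinear form $\ip{\phi\psi}{f}$ vanishes on $J\times J$, so its rank is at most $2m$. This proves the first claim.

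For the second, note that affine changes of coordinates on $\Aff^n$ preserve $W_{2m}$. So we may assume that $p=0$ and that the preimage of $\mm^2$ in $T$ is $J$. Since $\mm^4=0$, the polynomial $f$ is orthogonal to $J^2$.
\end{proof}

\begin{proposition}\label{Wdim}
Let $5\leq m\leq n$. Then
\begin{align*}
\dim W_{2m}&\geq2m(n+1)+\gamma(m)-2,\\
\dim W_{2m}^+&\geq(2m+1)(n+1)+\gamma(m)-2.
\end{align*}
\end{proposition}

\begin{proof}
Since $\dim W_{2m}^+\leq\dim W_{2m}+n+1$, it suffices to prove the second inequality. Let $D=\langle x_m,\ldots,x_n\rangle$, and consider the map
\[
(F,u_0,\ldots,u_{m-1},w)\longmapsto F(x_0+u_0,\ldots,x_{m-1}+u_{m-1},x_m,\ldots,x_n)+w^3,
\]
where $F\in E$, $u_0\in\langle x_1,\ldots,x_n\rangle$, $u_1,\ldots,u_{m-1}\in D$ and $w\in\SV_1$. Its image lies in the cone over $W_{2m}^+$. Its source has dimension
\[
\dim E+n+(m-1)(n+1-m)+(n+1)=(2m+1)(n+1)+\gamma(m)-1.
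\]
So it is enough to find one point where the differential is injective. We take $u_i=0$, $w=x_m$ and
\[
F=x_0x_1x_m+x_0x_2x_3+x_1x_2x_4+x_2^3+\cdots+x_{m-1}^3.
\]
A vector $(\dot F,\dot u_0,\ldots,\dot u_{m-1},\dot w)$ in the kernel satisfies
\[
\dot F+\sum_{i=0}^{m-1}\dot u_i\frac{\partial F}{\partial x_i}+3x_m^2\dot w=0.
\]
Write $\dot u_0=\xi+\zeta$ with $\xi\in\langle x_1,\ldots,x_{m-1}\rangle$ and $\zeta\in D$. Set $x_0=0$ and take the part of degree one in $x_m,\ldots,x_n$. This gives
\[
\xi x_1x_m+\zeta x_2x_3+\dot u_1x_2x_4+\sum_{i=2}^{m-1}\dot u_i\frac{\partial F}{\partial x_i}\Big|_{x_0=0}=0.
\]
Setting also $x_1=0$, we get $\zeta x_2x_3+\dot u_1x_2x_4+3\sum_{i=2}^{m-1}\dot u_ix_i^2=0$. Hence $\zeta$ and $\dot u_1,\ldots,\dot u_{m-1}$ vanish, and then so does $\xi$. We are left with $\dot F+3x_m^2\dot w=0$. No monomial of $E$ is divisible by $x_m^2$, so $\dot F=0$ and $\dot w=0$.
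\end{proof}

\section{The dimension of the cactus varieties}\label{cactus}

It remains to compare the joins in Lemma~\ref{joins}.

\begin{lemma}\label{sum}
Let $r=r_1+\cdots+r_k$ with all $r_i\geq1$, and let $m=\lfloor r/2\rfloor$.
\begin{enumerate}
\item If $r\leq17$, then $\sum\delta(r_i)\leq0$, with equality only if all $r_i=1$.
\item If $r\geq18$, then $\sum\delta(r_i)\leq\gamma(m)-1$, with equality only if some $r_i=2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is immediate. In the second, the parts $r_i\leq17$ contribute at most zero, and $\gamma(m)-1\geq11$. So we may assume that there are $h\geq1$ parts $r_i\geq18$. For these put $m_i=\lfloor r_i/2\rfloor$. We have $\sum m_i\leq m$, and $\gamma(x)/x$ is positive and increasing for $x\geq9$. Therefore
\[
\sum\delta(r_i)\leq\sum\gamma(m_i)-h\leq\gamma(m)-h.
\]
If the left side equals $\gamma(m)-1$, then $h=1$, and the large part is even with $m_i=m$.
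\end{proof}

\begin{proposition}\label{upper}
Let $d,n\geq1$. If $r\leq17$, then $\Cactus_r(V_{d,n})$ is the union of $\sigma_r(V_{d,n})$ and a closed set of dimension at most $r(n+1)-2$. If $r\geq18$, then
\[
\dim\Cactus_r(V_{d,n})\leq r(n+1)+\gamma(\lfloor r/2\rfloor)-2.
\]
\end{proposition}

\begin{proof}
By \eqref{Lr}, the join of $L_{r_1},\ldots,L_{r_k}$ has dimension at most
\begin{equation}\label{joindim}
\sum_i(\dim L_{r_i}+1)-1\leq r(n+1)-1+\sum_i\delta(r_i).
\end{equation}
The join of $r$ copies of $L_1$ is $\sigma_r(V_{d,n})$. Now apply Lemmas~\ref{joins} and~\ref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=\lfloor r/2\rfloor$, so that $9\leq m\leq n$. By Lemma~\ref{Wlocal}, the cactus variety contains the irreducible variety $W_{2m}$ if $r=2m$, and $W_{2m}^+$ if $r=2m+1$. The bounds of Propositions~\ref{Wdim} and~\ref{upper} agree, which proves the formula.

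By \eqref{joindim} and Lemma~\ref{sum}, a component of maximal dimension lies in $L_{2m}$ if $r$ is even, and in the join of $L_{2m}$ and $L_1$ if $r$ is odd. By Lemma~\ref{Wlocal} and the second part of Theorem~\ref{local}, the set $L_{2m}$ lies in the union of $W_{2m}$ and a closed set of smaller dimension. So the component is $W_{2m}$ in the first case and $W_{2m}^+$ in the second.
\end{proof}

\begin{corollary}\label{generic}
Let $n\geq8$. The cactus rank and the local cactus rank of a general cubic form in $n+1$ variables both equal $2n+2$.
\end{corollary}

\begin{proof}
For $m=n+1$ we have $E=\SV_3$, so both ranks are at most $2n+2$ by Lemma~\ref{Wlocal}. For $n=8$, Proposition~\ref{upper} gives $\dim\Cactus_{17}(V_{3,8})\leq152$, while $\dim\PP(\SV_3)=164$. For $n\geq9$, Theorem~\ref{main} shows that $\Cactus_{2n+1}(V_{3,n})$ has codimension
\[
\binom{n+3}{3}+1-(2n+1)(n+1)-\gamma(n)=\binom{n-2}{2}-2>0.\qedhere
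\]
\end{proof}

\begin{corollary}\label{small}
If $K$ has characteristic zero and $r\leq17$, then $\Cactus_r(V_{3,n})$ and $\sigma_r(V_{3,n})$ have the same dimension.
\end{corollary}

\begin{proof}
By \cite{AH}, the secant variety fills the ambient space or has dimension $r(n+1)-1$, except for $(n,r)=(4,7)$, where its dimension is $r(n+1)-2$. In each case Proposition~\ref{upper} gives the claim.
\end{proof}

\subsection{Further consequences}
The paper \cite{BJMR} ends by asking whether a cactus rank of at least $18$ is always computed by a local scheme. For the general member of the largest component the answer depends on the parity of the rank.

\begin{corollary}
Let $18\leq r\leq2n+1$, and let $F$ be general in the largest component of $\Cactus_r(V_{3,n})$. Then $F$ has cactus rank $r$. Its local cactus rank equals $r$ if $r$ is even, and is greater than $r$ if $r$ is odd.
\end{corollary}

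\begin{proof}
By Lemma~\ref{Wlocal}, the cactus rank of $F$ is at most $r$, and so is the local cactus rank if $r$ is even. By Proposition~\ref{upper}, the variety $\Cactus_{r-1}(V_{3,n})$ has smaller dimension than the component, so it does not contain $[F]$. It does contain $L_1,\ldots,L_{r-1}$. If $r$ is odd, then $L_r$ also has smaller dimension than the component, by \eqref{Lr}. The last claim now follows from Lemma~\ref{joins}.
\end{proof}

\begin{corollary}
For $18\leq r\leq2n+1$, the formula of Theorem~\ref{main} gives the dimension of $\Cactus_r(V_{d,n})$ for every $d\geq3$.
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{upper}. Restriction from $T_{\leq d}$ to $T_{\leq3}$ is a linear map that sends $F_d(p,f)$ to $F_3(p,f)$. By Lemma~\ref{joins}, it maps the cone over $\Cactus_r(V_{d,n})$ onto a dense subset of the cone over $\Cactus_r(V_{3,n})$. This gives the lower bound.
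\end{proof}

\begin{corollary}\label{hilbert}
The Gorenstein locus of the Hilbert scheme of $r$ points in $\Aff^n$ has dimension $rn$ if $r\leq17$. If $r\geq18$ and $m=\lfloor r/2\rfloor$, then its dimension is at most $rn+\gamma(m)-1$, with equality when $n\geq m-1$.
\end{corollary}

\begin{proof}
The morphism $f\mapsto\Spec T_f$ maps $\Pol_r(n)$ onto the set of Gorenstein schemes of length $r$ supported at the origin. Its fibre over $\Spec A$ is a nonempty open subset of the dual space of $A$. So the local Gorenstein subschemes of $\Aff^n$ of length $r$ form a family of dimension
\[
n+\dim\Pol_r(n)-r\leq rn+\delta(r).
\]
The upper bounds follow from Lemma~\ref{sum}, and the reduced schemes give dimension $rn$.

Let $r\geq18$ and $e=m-1\leq n$. A general polynomial of degree three in $e$ variables has Hilbert function $(1,e,e,1)$. By Lemma~\ref{variables},
\[
\dim\Pol_{2m}(n)\geq\binom{e+3}{3}+(n-e)(2e+1)=(2m-1)n+1+\beta(2m).
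\]
This gives equality for $r=2m$. For $r=2m+1$ we add a disjoint point.
\end{proof}

For $d\geq4$ the generic cactus rank grows at least quadratically in $n$. In that range the algebras with Hilbert function $(1,e,e,1)$ do not embed in $\Aff^n$, and Theorem~\ref{local} does not determine the rank. Proposition~\ref{tangent} holds for every length, so we close with the following problem.

\begin{question}
Can a sharper form of Proposition~\ref{squarebound}, for $t$ large compared with $e$, determine the cactus rank of a general form of degree $d\geq4$ in many variables?
\end{question}

\end{document}
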